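\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent{\sc Proof. }}{\hfill\Qed\bigskip}

\newcommand{\Qed}{\rule{2.5mm}{3mm}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}

\begin{center}
{\bf\large HAMILTONICITY OF $(2,s,3)$-CAYLEY GRAPHS\\[1mm]
AND OF TRUNCATED TRIANGULATIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G$ be a finite group generated by an involution $a$ and an element $b$ of order $s\geq3$ for which $ab$ has order $3$. Glover and Maru\v si\v c found a Hamilton path in the cubic Cayley graph $Cay(G,\{a,b,b^{-1}\})$. A Hamilton cycle has since been found in all cases but one, namely $s\equiv2\pmod4$ and $|G|\equiv0\pmod4$. It is shown here that a Hamilton cycle always exists. More generally, the truncation of every arc-transitive triangulation of a closed surface, orientable or not, is hamiltonian. It follows that a connected cubic vertex-transitive graph of girth $6$ is hamiltonian whenever each of its edges lies on a $6$-cycle.
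\end{abstract}

\section{Introductory remarks}
\label{sec:intro}

The question of Lov\'asz \cite{L70}, whether all finite connected vertex-transitive graphs have Hamilton paths, remains open. So does the companion conjecture that all connected Cayley graphs with at least three vertices have Hamilton cycles. The latter is now known for large Cayley graphs of order $n$ and valency at least $n^{1-c}$, for some absolute constant $c>0$ \cite{BDMP}, and connected vertex-transitive graphs are known to contain cycles of linear length \cite{MZ}. For cubic graphs, however, spanning cycles have been obtained only in special families.

One much studied family comes from finite groups with a {\em $(2,s,3)$-presentation}. These are the groups $G=\la a,b\ra$ in which $a$, $b$ and $ab$ have orders $2$, $s\geq3$ and $3$. Glover and Maru\v si\v c \cite{GM} proved that $X=Cay(G,\{a,b,b^{-1}\})$ is hamiltonian if $|G|\equiv2\pmod4$, and has a cycle of length $|G|-2$ and a Hamilton path otherwise. Hamilton cycles were then constructed by Glover, Kutnar and Maru\v si\v c \cite{GKM} for $s\equiv0\pmod4$, and by Glover, Kutnar, Malni\v c and Maru\v si\v c \cite{GKMM} for odd $s$. This left open the case $s\equiv2\pmod4$, $|G|\equiv0\pmod4$. Our main result settles it, with a proof that covers all values of $s$ at once.

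\begin{theorem}
\label{the:main}
For every $s\geq3$ and every finite group $G=\la a,b\ra$ with a $(2,s,3)$-presentation, the graph $Cay(G,\{a,b,b^{-1}\})$ has a Hamilton cycle.
\end{theorem}

There is a known reason why the earlier methods stop where they do. The graph $X$ embeds in an orientable surface with $s$-gons and hexagons as faces, and the cycles of \cite{GM,GKM,GKMM} bound unions of faces. If a Hamilton cycle bounds a region of Euler characteristic $\chi$, then $\chi$ is odd, and the lengths $f$ of the faces in the region satisfy $\sum(f-2)=|G|-2\chi$. In the remaining case the left side is $0$ and the right side is $2$ modulo $4$. So in that case no Hamilton cycle separates the surface.

We obtain a suitable cycle by following a Petrie polygon. The argument does not need $X$ to be a Cayley graph. By a {\em triangulation} we mean a finite map on a closed connected surface with all faces of length $3$, loops and multiple edges being allowed. It is {\em arc-transitive} if the automorphism group of the map is transitive on arcs (ends of edges). Its {\em truncation} is the cubic graph obtained by replacing each vertex with a small cycle around it.

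\begin{theorem}
\label{the:maps}
The truncation of an arc-transitive triangulation of valency at least $3$, on any closed surface, has a Hamilton cycle.
\end{theorem}

Besides Theorem~\ref{the:main}, this has two further consequences.

\begin{corollary}
\label{cor:inv}
If a finite group $G$ is generated by distinct involutions $x,y,z$ such that $xy$ and $xz$ have order $3$, then $Cay(G,\{x,y,z\})$ has a Hamilton cycle.
\end{corollary}

\begin{corollary}
\label{cor:girth}
A finite connected cubic vertex-transitive graph of girth $6$ in which every edge lies on a $6$-cycle has a Hamilton cycle.
\end{corollary}

Kotrb\v c\'\i k, Nedela and \v Skoviera \cite{KNS} have announced extensions of the method of \cite{GM} to truncated triangulations, including partial results for the graphs of Corollary~\ref{cor:inv}. As far as we know, their Hamilton cycles also bound unions of faces. We make no claim about the cubic vertex-transitive graphs of girth $6$ not covered by Corollary~\ref{cor:girth}.

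The paper has four further sections. Section~\ref{sec:ex} describes the construction. The hexagon graph and the device of attaching hexagons one at a time are taken from \cite{GM}; what is new is the cycle to which they are attached. Section~\ref{sec:cyclic} derives, from a min-max theorem of Lov\'asz, a version of the theorem of Payan and Sakarovitch \cite{PS} in which a set of vertices is prescribed (Proposition~\ref{pro:extend}). Section~\ref{sec:petrie} shows that Petrie cycles satisfy its hypotheses, with two exceptions. The results above are proved in Section~\ref{sec:proof}.

\section{The construction illustrated}
\label{sec:ex}

Let $T$ be a triangulation, $X$ its truncation, and $Y$ the dual map of $T$. The graph of $Y$ is cubic. It is the {\em hexagon graph} of \cite{GM}, and we denote its order by $n$. Until Section~\ref{sec:proof} we assume that $Y$ is simple.

It is convenient to describe $X$ in terms of $Y$. Every edge of $Y$ has two {\em sides}, which correspond to the two arcs on the dual edge of $T$. A {\em corner} of $Y$ is a pair of edges with a common end, and one side of each of these two edges faces the corner. The $3n$ sides are the vertices of $X$. The two sides of an edge $e$ are joined by an edge $\hat e$ of $X$, the {\em link} of $e$, and the two sides facing a corner are joined by a {\em corner edge}. The three links and three corner edges at a vertex $v$ of $Y$ form a hexagon $H_v$. The ends of the link of $uv$ lie on $H_u$ and $H_v$ and on no other of these hexagons.

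Let $e,e',e''$ be consecutive edges of a walk in $Y$ without backtracking. The walk {\em zigzags} at $e'$ if the corners $\{e,e'\}$ and $\{e',e''\}$ are faced by different sides of $e'$. A walk that never zigzags follows a face. A {\em Petrie walk} is a closed walk, traversed once, that zigzags at every edge (see \cite{CM}). The Petrie walks are the face boundaries of another map, the Petrie dual of $Y$, which has the same graph and the same automorphisms. In particular each corner is used exactly once, and each edge exactly twice, by Petrie walks. A Petrie walk that is a cycle is called a {\em Petrie cycle}.

Call a nonempty set $R\subseteq V(Y)$ {\em extendable} if there are distinct vertices $w_1,\dots,w_k\notin R$, where $k\geq0$, such that
\begin{itemize}
\item each $w_j$ has exactly one neighbor in $R\cup\{w_1,\dots,w_{j-1}\}$, and
\item every edge of $Y$ has an end in $R\cup\{w_1,\dots,w_k\}$.
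\end{itemize}

\begin{proposition}
\label{pro:cycle}
Let $R$ consist of a single vertex of $Y$, or of the vertices of an induced Petrie cycle of $Y$. If $R$ is extendable, then $X$ has a Hamilton cycle.
\end{proposition}

\begin{proof}
Say that a cycle $F$ of $X$ {\em traces} $S\subseteq V(Y)$ if its vertex set is $\bigcup_{v\in S}V(H_v)$ and it contains the link of every edge with exactly one end in $S$. Clearly $H_v$ traces $\{v\}$.

Let $C=v_0v_1\dots v_{\ell-1}$ be an induced Petrie cycle. Let $x_i$ and $y_i$ be the sides of $v_iv_{i+1}$ facing the corners of $C$ at $v_i$ and at $v_{i+1}$, respectively. Since $C$ zigzags, $x_i\neq y_i$. The hexagon $H_{v_i}$ consists of the path $x_{i-1}y_{i-1}x_iy_i$ and a second path $P_i$ of length $3$ from $x_{i-1}$ to $y_i$. The middle edge of $P_i$ is the link of the third edge at $v_i$, and these third edges are distinct because $C$ is induced. Hence
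$$P_0,\ y_0x_0,\ P_1,\ y_1x_1,\ \dots,\ P_{\ell-1},\ y_{\ell-1}x_{\ell-1}$$
is a cycle of length $4\ell$ which traces $V(C)$.

Now let $F$ trace $S$, and let $w\notin S$ be joined to $S$ by exactly one edge $e$. Then $H_w$ meets $F$ only in $\hat e$ and its ends. Replacing $\hat e$ by the other five edges of $H_w$ gives a cycle tracing $S\cup\{w\}$. Adding $w_1,\dots,w_k$ in turn, we obtain a cycle tracing a set that meets every edge of $Y$. This cycle contains every vertex of $X$.
\end{proof}

For a group with a $(2,s,3)$-presentation, the cycle of length $4\ell$ in this proof is obtained by repeating the word $(ba)^2(b^{-1}a)^2$, whose value is the commutator $ab^{-1}ab$.

\begin{example}
{\rm Let $G=S_4$, $a=(12)$ and $b=(1234)$. Here $Y$ is the cube on the sphere. A Petrie cycle has length $6$ and misses two nonadjacent vertices. No hexagon needs to be added, and $\big((ba)^2(b^{-1}a)^2\big)^3$ is a Hamilton cycle.}
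\end{example}

\begin{example}
{\rm Let $G=A_4\times\ZZ_2$, $a=((12)(34),1)$ and $b=((123),1)$. Then $s=6$ and $|G|=24$, so no Hamilton cycle bounds. Now $Y$ is the cube on the torus, and its Petrie cycles are its $4$-cycles. One of them gives a cycle of length $16$ in $X$. Attaching the hexagons of two nonadjacent vertices of the opposite $4$-cycle gives a Hamilton cycle.}
\end{example}

\begin{example}
{\rm Let $G=A_5$ and $s=5$, so that $Y$ is the dodecahedron. Deleting a Petrie cycle leaves two pentagons, and the construction fails because each has an odd number of edges. This map and the tetrahedron will be our only exceptions. Hamilton cycles for both are displayed in \cite[Section~2]{GM}.}
\end{example}

\section{Extendable sets and cyclic connectivity}
\label{sec:cyclic}

For a set $A$ of vertices of $Y$, let $\delta(A)$ be the number of edges with exactly one end in $A$. We shall use cyclic $4$-edge-connectivity in the form
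\begin{equation}
\label{equ:conn}
\delta(A)\geq4\quad\hbox{whenever}\quad 2\leq|A|\leq n-2.
\end{equation}
It implies that $\delta(A)\geq3$ for every nonempty proper subset $A$. The following fact is a special case of results of Nedela and \v Skoviera \cite{NS}. We give the short proof.

\begin{proposition}
\label{pro:conn}
Every connected simple cubic edge-transitive graph satisfies {\rm(\ref{equ:conn})}.
\end{proposition}

\begin{proof}
Let $\kappa$ be the minimum of $\delta(A)$ over $2\leq|A|\leq n-2$, and suppose that $\kappa\leq3$. Take a smallest $A$ attaining it. Then $3\leq|A|\leq n/2$, and $A$ contains an edge. By edge-transitivity, some image $B$ of $A$ contains exactly one end of this edge. So $A\cap B$, $A\setminus B$ and $B\setminus A$ are nonempty.

A nonempty proper subset of $A$ or of $B$ has $\delta\geq\kappa$, with equality only if it is a single vertex and $\kappa=3$. Since $\delta(A\setminus B)+\delta(B\setminus A)\leq\delta(A)+\delta(B)=2\kappa$, both differences are single vertices and $\kappa=3$. Then $|A\cap B|\geq2$ and $|A\cup B|\leq n-2$, so $\delta(A\cap B)\geq4$ and $\delta(A\cup B)\geq3$. This contradicts $\delta(A\cap B)+\delta(A\cup B)\leq\delta(A)+\delta(B)=6$.
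\end{proof}

Our main tool is the formula of Lov\'asz \cite{L80} for cacti, a case of his matroid parity theorem. See Szigeti \cite{Sz} for another proof. A family of $3$-element subsets ({\em triples}) of a set $\Omega$ is {\em acyclic} if its bipartite point-triple incidence graph is a forest.

\begin{proposition}
\label{pro:lov}
{\rm [Lov\'asz, 1980]}
Let $\mathcal H$ be a family of triples of a finite set $\Omega$. The maximum size of an acyclic subfamily of $\mathcal H$ equals the minimum of
\begin{equation}
\label{equ:val}
|\Omega|-p+\sum_{i=1}^q\left\lfloor\frac{u_i-1}{2}\right\rfloor
\end{equation}
over all partitions $\{P_1,\dots,P_p\}$ of $\Omega$ and $\{Q_1,\dots,Q_q\}$ of $\mathcal H$. Here $u_i$ is the number of classes $P_j$ that contain a point of some triple in $Q_i$.
\end{proposition}

When $R$ is a single vertex, the next result is the part of the theorem of Payan and Sakarovitch \cite{PS} for orders $2$ modulo $4$, with one vertex of the tree prescribed. The link between induced forests in cubic graphs and matroid parity goes back to \cite{UKG}. Our count is modelled on the way that theorem follows from Nebesk\'y's formula for the maximum genus (see \cite{NSS}). Related results on orientations are in \cite{KS}.

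\begin{proposition}
\label{pro:extend}
Let $Y$ be a connected simple cubic graph satisfying {\rm(\ref{equ:conn})}, and let $R$ be a nonempty set of vertices. If every component of $Y-R$ is bridgeless and has an even number of edges, then $R$ is extendable.
\end{proposition}

\begin{proof}
The components of $Y-R$ can be treated separately, and those without edges need no treatment. Let $A$ be a component with $m>0$ edges. Its vertices have valency $2$ or $3$ in $A$. Put $\Omega=E(A)\cup\{\rho\}$, where $\rho$ is a new point. To each $w\in V(A)$ assign the triple of edges at $w$, writing $\rho$ for the edge to $R$ if there is one. We identify vertices with their triples.

It suffices to find an acyclic family $W$ of $m/2$ triples. Indeed, its incidence graph has $3m/2+1$ nodes and $3m/2$ edges, and so is a tree. In particular every edge of $A$ has an end in $W$. Root the tree at $\rho$ and list $W$ by increasing distance from the root. If the parent of $w\in W$ is $\rho$, then $w$ has one neighbor in $R$ and no earlier neighbor in $W$. If its parent is an edge $e$, then $w$ has no neighbor in $R$, and the other end of $e$ is its only earlier neighbor in $W$. This is the required order.

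Let $\nu$ be the minimum of (\ref{equ:val}). We must show that $\nu\geq m/2$. Choose minimizing partitions with $p$ as large as possible. We call the $P_j$ {\em classes} and the $Q_i$ {\em parts}. Say that a class {\em meets} a part if it contains a point of one of its triples, and let $d(P)$ be the number of parts met by the class $P$.

We claim that if $\rho\notin P$ and $|P|\geq2$, then $d=d(P)\geq4$. Note first that raising one $u_i$ by $1$ raises (\ref{equ:val}) by at most $1$. If $d=1$, split $P$ into two classes. If $|P|=2$ and $d=3$, do the same; as each edge of $A$ lies in only two triples, at most one part meets both new classes. In either case $p$ increases and (\ref{equ:val}) does not, a contradiction. If $2\leq d\leq|P|$, merge the $d$ parts met by $P$, say $Q_1,\dots,Q_d$, and split $P$ into $d$ classes. The merged part meets at most $u_1+\dots+u_d$ classes, and
$$\left\lfloor\frac{u_1+\dots+u_d-1}{2}\right\rfloor\leq d-1+\sum_{i=1}^d\left\lfloor\frac{u_i-1}{2}\right\rfloor .$$
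Since $p$ increases by $d-1$, we have the same contradiction. These cases cover all $d\leq3$, proving the claim.

Put $g_i=1$ if $u_i$ is odd and $g_i=2$ if $u_i$ is even. Put $c(P)=|P|+d(P)-1$ if $\rho\in P$, and $c(P)=|P|+d(P)-2$ otherwise. From $|\Omega|=m+1$ and $\sum u_i=\sum d(P)$ we get
\begin{equation}
\label{equ:charge}
2\nu-m=\sum_P c(P)-\sum_{i=1}^q g_i .
\end{equation}
Call an edge of $A$ {\em external} if its ends lie in different parts. Let the classes make the following payments to the parts.
\begin{itemize}
\item[(i)] For each external edge that it contains, a class pays $1/2$ to each of the two parts containing an end of that edge.
\item[(ii)] The class of $\rho$ pays a further $1$ to each part that it meets.
\item[(iii)] Every other class with at least two points pays a further $1/2$ to each part that it meets.
\end{itemize}
No class $P$ pays more than $c(P)$. The class of $\rho$ pays at most $(|P|-1)+d(P)$. A class $\{e\}$ with $e\in E(A)$ pays $d(P)-1$. Any other class pays at most $|P|+d(P)/2$, which is at most $c(P)$ by the claim.

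Suppose that $q=1$. Some vertex of $A$ has a neighbor in $R$, so the only part receives at least $1$. Then (\ref{equ:charge}) gives $2\nu-m\geq-1$, and $\nu\geq m/2$ because $m$ is even.

Suppose that $q\geq2$. We check that each $Q_i$ receives at least $g_i$. If $Q_i$ has a neighbor in $R$, it receives $1$ by (ii), and at least $1$ by (i) because $A$ is connected and bridgeless. If it has no neighbor in $R$ and $|Q_i|\geq2$, it receives at least $2$ by (i) and (\ref{equ:conn}). Finally, a single vertex with no neighbor in $R$ receives $3/2$ by (i). For such a part, $g_i=2$ only if $u_i=2$. In that event two of its edges lie in one class, and it receives at least a further $1/2$ by (ii) or (iii). Hence the right side of (\ref{equ:charge}) is nonnegative.
\end{proof}

\section{Petrie cycles and their complements}
\label{sec:petrie}

In this section $T$ is arc-transitive and $Y$ is simple. Let $\Gamma$ be the automorphism group of the map $Y$. It is transitive on the sides of edges, and hence on the edges. All faces of $Y$ have the same length $s$, the valency of $T$.

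A {\em flag} is an edge with a chosen end and a chosen side. Let $r_0$ change the end of a flag, $r_2$ change its side, and $r_1$ move it to the other edge of its corner. Then $r_0r_2=r_2r_0$ and $(r_1r_2)^3=1$. The group $\Gamma$ commutes with the $r_i$ and acts semiregularly on flags. In particular, an automorphism fixing a path of length $2$ pointwise is trivial. The {\em half-turn} about an edge is the automorphism, if it exists, that interchanges both its ends and its sides.

\begin{proposition}
\label{pro:types}
One of the following holds.
\begin{itemize}
\item[{\rm(A)}] $\Gamma$ contains the half-turn about every edge, and every vertex stabilizer contains an element of order $3$.
\item[{\rm(B)}] $Y$ is bipartite, $\Gamma$ preserves both color classes, and every vertex stabilizer is isomorphic to $S_3$.
\end{itemize}
\end{proposition}

\begin{proof}
If $\Gamma$ is transitive on flags, then (A) holds. Otherwise it has two orbits on flags, interchanged by $r_0$. Each of $r_1,r_2$ either preserves or interchanges the orbits, and they behave alike since $(r_1r_2)^3=1$. If both interchange them, then $r_0r_2$ and $r_1r_2$ preserve them, which gives (A). If both preserve them, then the six flags at a vertex lie in one orbit, and adjacent vertices belong to different orbits. This gives (B).
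\end{proof}

In both cases a vertex stabilizer is transitive on the three corners at that vertex. So, by connectedness, $\Gamma$ is transitive on Petrie walks. Let $\ell$ be their length. Note also that in both cases all arcs of $Y$ have stabilizers of the same order.

\begin{proposition}
\label{pro:induced}
Every Petrie walk is a cycle. If $4\mid n$ and $T$ is not the tetrahedron, then every Petrie cycle is induced.
\end{proposition}

\begin{proof}
A Petrie walk that visits a vertex twice uses some edge twice. By edge-transitivity, every edge is then used twice by the same Petrie walk, so there is only one such walk. Thus the Petrie dual has one face, and $\Gamma$ embeds in a dihedral group. It therefore has only one subgroup of order $3$. This subgroup fixes every vertex and yet permutes the edges at a vertex cyclically, which is impossible in a simple graph. So Petrie walks are cycles.

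Let $C$ be a Petrie cycle. Its stabilizer $D$ acts faithfully on $C$. In case (A), the half-turn about an edge preserves both Petrie cycles through that edge. Hence $D$ contains the reflections of $C$ in the midpoints of all its edges, and is transitive on $V(C)$. In case (B), $D$ contains the reflections of $C$ in all its vertices. It is transitive on $E(C)$, and its orbits on $V(C)$ are the two color classes.

Suppose that $4\mid n$ and $C$ has a chord. By the preceding description, every vertex of $C$ is an end of a chord, so $\ell=n$. In case (B) the reflection in a vertex fixes the chord at that vertex, so chords join antipodal vertices of $C$. As $Y$ is bipartite, $n/2$ is odd, a contradiction.

In case (A) there are $3n/\ell=3$ Petrie cycles. Each half-turn preserves two of them, and hence all three. Let $H$ be the subgroup of $\Gamma$ preserving all three. It is semiregular on vertices. Let $a_1,a_2,a_3$ be the half-turns about the edges at one vertex. Any two of them generate a dihedral group of order $n$ that is transitive on the vertices of a Petrie cycle, and so they generate $H$. Since $4\mid n$, the quotient $H/\la(a_1a_2)^2\ra$ is a Klein four-group, in which $a_1,a_2,a_3$ map to the three nontrivial elements. Thus $a_3\in\la a_1a_2\ra$, and the involution $a_3$ is central in $H=\la a_1,a_3\ra$. So $n=\ell=4$. The graph is $K_4$, its Petrie cycles are its $4$-cycles, and its faces are its triangles. That is, $T$ is the tetrahedron.
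\end{proof}

For the rest of the section assume that $4\mid n$ and that $T$ is not the tetrahedron. Fix a Petrie cycle $C=v_0v_1\dots v_{\ell-1}$ with stabilizer $D$, whose action on $C$ was described in the last proof. Let $p_i$ be the neighbor of $v_i$ outside $C$; the $p_i$ need not be distinct. Put $Z=Y-V(C)$. There are $3n/\ell$ Petrie cycles, and two of them that share a vertex also share an edge.

\begin{proposition}
\label{pro:bridge}
The graph $Z$ has no bridge.
\end{proposition}

\begin{proof}
Suppose otherwise, and delete all bridges of $Z$. Among the resulting components there is one, $B$, which is joined to the rest of $Z$ by exactly one edge $e$. The group $D$ permutes these components. The stabilizer $D_B$ fixes $e$ and its end in $B$, so its order is at most that of an arc stabilizer in $\Gamma$.

Let $p_i\in B$. The stabilizer of the arc $(v_i,p_i)$ in $\Gamma$ preserves the corner of $C$ at $v_i$. It is therefore contained in $D_B$, and so equals $D_B$. If also $p_j\in B$ and $v_j=g(v_i)$ with $g\in D$, then $g\in D_B$, whence $v_j=v_i$. Thus each $D$-orbit on $V(C)$ sends at most one edge to $B$.

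In case (A) this gives $\delta(B)\leq2$, contrary to Proposition~\ref{pro:conn}. In case (B) it gives $\delta(B)\leq3$. By Proposition~\ref{pro:conn}, $B$ is then a single vertex with a neighbor of each color, which is impossible.
\end{proof}

\begin{proposition}
\label{pro:even}
Unless $T$ is the icosahedron, every component of $Z$ has an even number of edges.
\end{proposition}

\begin{proof}
The total number of edges of $Z$ is $3n/2-2\ell$, which is even. So we may assume that $Z$ is disconnected. Call a component {\em small} if some other component has at least as many vertices. At most one component is not small, so it suffices to consider small ones. We first show:
\begin{equation}
\label{equ:meet}
\hbox{a Petrie cycle that meets a small component also meets $C$.}
\end{equation}
Otherwise some Petrie cycle $C'$ lies within a small component $A$. Then $C$ and all the components of $Z$ other than $A$ lie in one component of $Y-V(C')$. This component is larger than every component of $Z$. But $Y-V(C')\cong Z$, a contradiction.

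\medskip\noindent
{\sc Case (B).} Let $A$ be a small component, and choose the notation so that $p_0\in A$. Let $t\in D$ be the reflection of $C$ in $v_0$. It fixes $p_0$ and so preserves $A$. We show that the involution $t$ fixes no edge of $A$, which proves that $|E(A)|$ is even.

At each vertex $u$ fixed by $t$, it fixes exactly one edge and interchanges the other two. So exactly one Petrie cycle through $u$ is preserved by $t$, namely the one avoiding the fixed edge. Denote it by $C(u)$. The vertices of $C(u)$ fixed by $t$ are $u$ and its antipode.

Let $\NN$ be the set of Petrie cycles other than $C$ that meet $C$. By (\ref{equ:meet}), $C(u)\in\NN$ whenever $u$ lies in a small component. The group $D$ is transitive on $\NN$, being transitive on $E(C)$. Write $D=K\la t\ra$, where $K$ is the cyclic group of rotations in $D$, of order $\ell/2$. As $t$ fixes $C(p_0)\in\NN$, already $K$ is transitive on $\NN$. We may thus identify $\NN$ with a quotient of $K$ on which $t$ acts by inversion. Hence $t$ fixes at most two members of $\NN$, and it can fix two only if $\ell/2$ is even.

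Suppose that $t$ fixes an edge $uu'$ of $A$. It preserves colors, so it fixes $u$ and $u'$. Since Petrie cycles are induced, $C(u)\neq C(u')$. These are therefore the only members of $\NN$ fixed by $t$, and $\ell/2$ is even. In particular, antipodal vertices of a Petrie cycle have the same color.

The vertex $p_{\ell/2}$ is fixed by $t$. It is the image of $p_0$ under an element of $K$, so it has the color of $p_0$ and lies in a small component. The fixed edges at $p_0$, $p_{\ell/2}$ and $u$ are $p_0v_0$, $p_{\ell/2}v_{\ell/2}$ and $uu'$, so these three vertices are distinct. We may assume that $C(p_0)=C(u)$. This cycle has no third fixed vertex, so $C(p_{\ell/2})=C(u')$. But then $u$, $p_0$, $p_{\ell/2}$ and $u'$ all have the same color, a contradiction.

\medskip\noindent
{\sc Case (A).} Now $D$ is transitive on the components of $Z$, so all of them are small. By (\ref{equ:meet}), any two Petrie cycles share an edge. Let $\PP$ be the set of Petrie cycles, and let $\overline\Gamma$ be the permutation group induced on $\PP$. By edge-transitivity, $\overline\Gamma$ is transitive on unordered pairs. The half-turn about $v_0p_0$ moves $C$, and so interchanges two members of $\PP$. Hence $\overline\Gamma$ is $2$-transitive. Write $|\PP|=d+1$. Then $n=\ell(d+1)/3>\ell$, so $d\geq3$.

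For $i\in\ZZ$, let $C_i$ be the Petrie cycle other than $C$ through the edge $v_iv_{i+1}$. The equivalence relation $C_i=C_j$ on $\ZZ$ is periodic, and is preserved by every map $i\mapsto2h-i$, because of the half-turns. Each class is thus closed under reflection in its own elements, and so is an arithmetic progression. There are $d$ classes and $D$ permutes them transitively, so they are the residue classes modulo $d$.

Therefore $D$ acts on $\PP\setminus\{C\}$ as a transitive group of maps $i\mapsto\pm i+c$ of $\ZZ_d$, and this group contains $i\mapsto-i$. It is the full dihedral group of order $2d$. Consequently $|\overline\Gamma|=2d(d+1)$, and each pair of Petrie cycles is interchanged by exactly two elements of $\overline\Gamma$.

If $d$ is odd, each point stabilizer in $\overline\Gamma$ contains $d$ involutions with exactly two fixed points in $\PP$. If $d$ is even, it contains at least $d/2$ involutions with exactly one fixed point. In either case $\overline\Gamma$ has at least $d(d+1)/2$ involutions that are products of $\lfloor d/2\rfloor$ disjoint transpositions. There are only $d(d+1)/2$ pairs, so $\lfloor d/2\rfloor\leq2$. Moreover $3$ divides $|\overline\Gamma|$, since the three Petrie cycles through a vertex are permuted cyclically. This excludes $d=4$. Hence $d=3$ or $d=5$, and we have
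$$|V(Z)|=\ell(d-2)/3,\qquad |E(Z)|=\ell(d-3)/2 .$$

If $d=3$, then $Z$ has no edges and we are done. Let $d=5$. The components of $Z$ are isomorphic and bridgeless, and have as many edges as vertices. So they are cycles of a common length $\lambda$. Suppose that $\lambda$ is odd, and let $Q$ be one of them. Every vertex of $Z$ has a neighbor on $C$, so $D$ is transitive on $V(Z)$. The stabilizer of $Q$ in $D$ is thus transitive on $V(Q)$. As $\lambda$ is odd, it contains an element $g$ of order $\lambda$ rotating $Q$ by one step. Hence $Q$ zigzags at all its edges or at none. It is disjoint from $C$, so it is not a Petrie cycle. Thus $Q$ bounds a face, and $s=\lambda$.

Let $M\leq D$ be the kernel of the action of $\Gamma$ on $\PP$. Reflections of $C$ act nontrivially on $\ZZ_5$, so $M$ consists of rotations of $C$. It is a cyclic normal subgroup of $\Gamma$, and the half-turn about an edge of $C$ inverts it. By conjugacy, so does every half-turn. The element $g\in D$ has odd order, so it is a rotation of $C$. It centralizes $M$, and $g^5\in M$. The product of $g$ with the half-turn about an edge of the face $Q$ is a rotation of order $3$ about a vertex, and it inverts $M$. Hence $|M|\leq2$, so that $g^5=1$ and $s=5$.

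The Euler characteristic of the surface is now $n-3n/2+3n/5=n/10$. Since $4\mid n$, we have $n=20$ and the surface is the sphere. Thus $Y$ is the dodecahedron and $T$ is the icosahedron.
\end{proof}

\section{Proving Theorems~\ref{the:main} and~\ref{the:maps}}
\label{sec:proof}

{\bf Proof of Theorem~\ref{the:maps}.}
The graph $Y$ is connected, cubic and edge-transitive, so it has no loops. If it has parallel edges, then it consists of two vertices joined by three edges, and either hexagon $H_v$ is a Hamilton cycle of $X$. So let $Y$ be simple. It satisfies (\ref{equ:conn}) by Proposition~\ref{pro:conn}.

Suppose that $n\equiv2\pmod4$, and let $R=\{v\}$ for any vertex $v$. The graph $Y-v$ has $3n/2-3$ edges, an even number. It is connected and bridgeless. Indeed, a partition of its vertices into nonempty sets $A,B$ joined by at most one edge would give $\delta(A)+\delta(B)\leq5$. By Propositions~\ref{pro:extend} and~\ref{pro:cycle}, $X$ is hamiltonian. (This is the construction of \cite{GM}.)

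Suppose that $n\equiv0\pmod4$. The truncated tetrahedron and the truncated icosahedron are hamiltonian \cite[Section~2]{GM}. For any other $T$, let $R$ be the vertex set of a Petrie cycle, which is induced by Proposition~\ref{pro:induced}. By Propositions~\ref{pro:bridge} and~\ref{pro:even}, every component of $Y-R$ is bridgeless and has an even number of edges. So $R$ is extendable by Proposition~\ref{pro:extend}, and Proposition~\ref{pro:cycle} gives a Hamilton cycle of $X$.
\hfill\Qed

\bigskip\noindent
{\bf Proof of Theorem~\ref{the:main} and Corollary~\ref{cor:inv}.}
Embed $Cay(G,\{a,b,b^{-1}\})$ using the cyclic order $(b,a,b^{-1})$ at every vertex. The faces are the $s$-gons given by $b^s=1$ and the hexagons given by $(ab)^3=1$. The $s$-gons are disjoint and cover all vertices. Shrinking each of them to a point gives a triangulation of valency $s$ whose truncation is the Cayley graph. Left multiplication by $G$ acts on this triangulation by automorphisms, regularly on its arcs. So Theorem~\ref{the:maps} applies.

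For $Cay(G,\{x,y,z\})$, attach a disk along every cycle on which two of the generators alternate. This gives a map on a closed surface. Shrinking the faces that alternate $y$ and $z$ gives, in the same way, an arc-transitive triangulation of valency at least $4$ whose truncation is the Cayley graph.
\hfill\Qed

\bigskip\noindent
{\bf Proof of Corollary~\ref{cor:girth}.}
By Poto\v cnik and Vidali \cite[Theorem~1]{PV}, a connected cubic vertex-transitive graph of girth $6$ either has an edge lying on no $6$-cycle, or is one of the following: the graph of a toroidal map of type $\{6,3\}$, the Desargues graph, or the truncation of an arc-transitive triangulation of valency at least $7$. Graphs of the first kind are honeycomb toroidal graphs, which are hamiltonian \cite{YELM} (see also \cite{Als}). The Desargues graph is well known to be hamiltonian. Theorem~\ref{the:maps} covers the rest.
\hfill\Qed

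\end{document}
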